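\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}

\newcommand{\Sym}{\mathfrak{S}}
\newcommand{\mk}[1]{\underline{#1}}
\newcommand{\wo}[1]{\mathsf{#1}}
\newcommand{\allin}{\mathrel{\prec\!\!\!\prec}}

\title{Reduced word manipulation: one entry at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A theorem of Tenner states that the reduced words of a pattern $p$ appear as shifted isolated factors in the reduced words of $w$ exactly when $w$ contains the spreads of $p$. We show that this is false as printed, in both directions, and we give a short proof of a corrected theorem for arbitrary $p$ and $w$. An occurrence of $p$ that is not spread exists if and only if there is a weakly isolated factor, and a convex occurrence exists if and only if there is a strongly isolated factor. Both equivalences come from one lemma, which moves a single entry into a corner of the permutation. In particular, we obtain a brief proof of Tenner's earlier result that a vexillary pattern always gives rise to a factor.
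\end{abstract}

\maketitle

\section{Introduction}

A permutation can be recorded by its one-line notation or by a reduced word, and it is seldom clear what one record says about the other. An early link is due to Billey, Jockusch, and Stanley \cite{bjs}: a permutation has a $321$-pattern exactly when one of its reduced words has a factor $i(i\pm1)i$. Tenner \cite[Theorem 3.8]{rdpp} showed that if $w$ contains a vexillary ($2143$-avoiding) pattern $p$, then a shifted reduced word of $p$ is a factor of a reduced word of $w$. The main theorem of her later paper \cite[Theorem 3.9]{rwm} concerns an arbitrary pattern. It asserts that there is an \emph{isolated} factor of this kind if and only if $w$ contains the \emph{spreads} of $p$. Informally, the latter condition says that $p$ occurs in $w$ without an extra entry turning one of its $2143$-patterns into $21354$.

Our aim is a simple proof of that theorem, but we must say at the outset that its literal statement is false and so cannot be proved. For instance, $24351$ contains the vexillary pattern $2341$, yet none of its four reduced words has the promised isolated factor. The two sides of the printed equivalence belong to two different theorems, and we prove both, with no restriction on $p$ or $w$.
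\begin{itemize}
\item Keep the condition on spreads, asking that one occurrence of $p$ satisfy it for all spreads together. This is equivalent to the existence of a \emph{weakly} isolated factor.
\item Keep isolation, in the sense of \cite{rdpp}, which is also the sense of \cite{rwm} unless $p$ fixes its first or last letter. This is equivalent to the existence of a \emph{convex} occurrence of $p$.
\end{itemize}

The only earlier arguments that we know are the algorithm \textsf{VEX} of \cite{rdpp} and the induction on position and value gaps in \cite{rwm}. We take three ideas from them: shortening $w$ by position and value swaps, letting a non-pattern entry trade roles with a pattern entry, and asking on which side of a non-pattern entry the pattern is increasing. Those arguments compress the occurrence inside $w$. We instead send one non-pattern entry to a corner, by a local rule that leaves the relative order of everything else intact, and then delete it. No gap statistics or nested loops are needed, and the hypothesis on the occurrence plainly survives each deletion.

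Section~\ref{sec:defs} fixes terminology. Section~\ref{sec:main} contains the corrected statement, Theorem~\ref{thm:main}, and its complete proof, which uses no result of \cite{rdpp} or \cite{rwm}. In Section~\ref{sec:compare} we compare it with the printed statement and give a counterexample to justify each change. Section~\ref{sec:apps} deduces the consequences for ordinary factors and vexillary patterns.

\section{Definitions and notation}\label{sec:defs}

We follow the conventions of \cite{rwm}; see \cite{bb} for background. A permutation $w\in\Sym_n$ is written $w(1)\cdots w(n)$, and $\sigma_i$ is the transposition of $i$ and $i+1$. Thus passing from $w$ to $w\sigma_i$ exchanges two adjacent positions, and passing to $\sigma_iw$ exchanges two consecutive values. The \emph{length} $\ell(w)$ is the number of inversions of $w$. A \emph{reduced word} of $w$ is a string $\wo{i_1\cdots i_\ell}$ with $w=\sigma_{i_1}\cdots\sigma_{i_\ell}$ and $\ell=\ell(w)$, and these form the set $R(w)$.

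A \emph{factor} of a word is a block of consecutive letters, and the \emph{shift} of a word by $x$ is obtained by adding $x$ to every letter. For $p\in\Sym_k$ and $0\le x\le n-k$, let $p^{[x]}\in\Sym_n$ send $x+i$ to $x+p(i)$ for $1\le i\le k$ and fix everything else. The shift by $x$ of a reduced word of $p$ is a reduced word of $p^{[x]}$.

\begin{defn}[{\cite[Section 3]{rdpp}}]\label{def:strong}
Let $\wo{abc}\in R(w)$, where $\wo a\in R(u)$, $\wo c\in R(v)$, and $\wo b$ is the shift by $x$ of a reduced word of $p\in\Sym_k$. We call $\wo b$ \emph{strongly isolated} in $\wo{abc}$ if
\begin{equation}\label{eq:iso}
\ell(u\sigma_i)>\ell(u)\quad\text{and}\quad\ell(\sigma_iv)>\ell(v)
\end{equation}
for all $x<i<x+k$. Equivalently, $u$ and $v^{-1}$ are both increasing on $\{x+1,\ldots,x+k\}$.
\end{defn}

We picture the \emph{entries} of $w$ as the points $(i,w(i))$ and name them by their values. One entry is \emph{southwest} of another if it is smaller and further left, and \emph{northeast} of it if it is larger and further right. Two entries are \emph{twins} if they are $w(i)$ and $w(i+1)=w(i)+1$ for some $i$. Every third entry compares in the same way with both twins, in position and in value.

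An \emph{occurrence} of $p$ in $w$ is a set of entries in the same relative order as $p$. We say that these entries are \emph{marked}, and we underline them. Deleting an entry always includes renumbering the others, which keep their marks.

\begin{defn}\label{def:unspread}
An occurrence is \emph{unspread} if $w$ has no $21354$-pattern whose middle entry is unmarked and whose other entries are marked. It is \emph{convex} if $w$ has no $123$-pattern whose middle entry is unmarked and whose other entries are marked.
\end{defn}

In other words, an occurrence is unspread if, for each unmarked entry $z$, the marked entries southwest of $z$ are increasing or those northeast of $z$ are increasing. It is convex if, for each such $z$, one of these two sets is empty. Convex occurrences are therefore unspread.

\begin{ex}
The occurrence $\mk{24}3\mk{51}$ of $2341$ is unspread but not convex. The occurrence $\mk{21}3\mk{54}$ of $2143$ is neither.
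\end{ex}

\section{From patterns to factors}\label{sec:main}

We act on a marked permutation by two kinds of \emph{moves}.

\begin{defn}\label{def:moves}
A \emph{swap} applies to two entries that form an inversion and are not both marked. A \emph{position swap} exchanges their positions, which must be adjacent, and a \emph{value swap} exchanges their values, which must be consecutive. Each of the two points remains marked or unmarked as it moves. A \emph{slide} applies to twins of which exactly one is marked, and passes the mark to the other.
\end{defn}

A swap removes one inversion and does not change the relative placement of any other pair of points. A slide does not change the permutation. Neither move changes the pattern formed by the marked entries.

A \emph{reduction} of an occurrence of $p\in\Sym_k$ in $w$ is a sequence of moves ending at some $p^{[x]}$ with positions $x+1,\ldots,x+k$ marked. Let $\wo a$ list the indices of the transpositions used in its value swaps, in order, and let $\wo c$ list those used in its position swaps, in reverse order. Since each swap lowers the length by one,
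\begin{equation}\label{eq:abc}
\wo{abc}\in R(w)\quad\text{whenever $\wo b$ is the shift by $x$ of an element of $R(p)$.}
\end{equation}

\begin{defn}\label{def:weak}
The factor $\wo b$ is \emph{weakly isolated} in $\wo{abc}$ if $\wo a$ and $\wo c$ arise in this way from a reduction to $p^{[x]}$.
\end{defn}

Thus the letters of $\wo a$ and $\wo c$ can be stripped away without ever exchanging two pattern entries, provided that a pattern entry may be traded for its twin along the way. That proviso is the only difference between the two kinds of isolation.

\begin{lem}\label{lem:strong}
The factor $\wo b$ is strongly isolated in $\wo{abc}\in R(w)$ if and only if $\wo a$ and $\wo c$ arise from a reduction to $p^{[x]}$ that has no slides.
\end{lem}

\begin{proof}
Mark the positions $I=\{x+1,\ldots,x+k\}$ of $p^{[x]}$. Build $w=up^{[x]}v$ by multiplying by the letters of $\wo a$ on the left and those of $\wo c$ on the right, interleaved in any way. Each step creates an inversion, so the steps, read backward, form a reduction exactly when none involves two marked points. Because $\wo a$ is reduced, its letters exchange the values of two points if and only if $u$ reverses the order of their initial values. Hence they never involve two marked points if and only if $u$ is increasing on $I$. The same holds for $\wo c$ and $v^{-1}$, with positions in place of values.
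\end{proof}

The next lemma is the heart of the argument.

\begin{lem}\label{lem:corner}
Let $z$ be an unmarked entry of $w$, and let $w'$ be the marked permutation obtained by deleting $z$. Suppose that the entries southwest of $z$ are all marked and are increasing. Then a sequence of moves takes $w$ to $(w')^{[1]}$, that is, to an unmarked $1$ followed by a copy of $w'$. If there are no entries southwest of $z$, then no slides are needed.
\end{lem}

\begin{proof}
Until $z$ is the point $(1,1)$, use the first of these rules that applies.
\begin{enumerate}
\item If the left neighbor of $z$ is larger than $z$, swap their positions.
\item If $z-1$ is to the right of $z$, swap their values, and go on calling the left one of the two points $z$.
\item Otherwise $z$ is not the entry $1$ (or rule (1) would apply) and is not in the first position (or rule (2) would apply). So its left neighbor $y$ and the entry $z-1$ both exist, and both are southwest of $z$. Among the entries southwest of $z$, the first is the rightmost and the second is the largest. Those entries are increasing, so $y=z-1$ is a marked twin of $z$. Slide the mark from $y$ to $z$, and let $y$ be the new $z$.
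\end{enumerate}
After each step, $z$ is unmarked and deleting it still leaves $w'$. The set of points southwest of $z$ is unchanged by (1) and (2), and loses $y$ in (3), so the hypothesis persists. If that set is empty, then (3) is never used. Each step lowers the sum of the coordinates of $z$, so the process ends.
\end{proof}

We can now prove the main result. By \eqref{eq:abc} and Lemma~\ref{lem:strong}, it makes no difference whether ``elements of $R(p)$'' means some of them or all of them.

\begin{thm}\label{thm:main}
Let $p\in\Sym_k$ and $w\in\Sym_n$.
\begin{enumerate}\renewcommand{\labelenumi}{\textup{(\alph{enumi})}}
\item Elements of $R(p)$ appear as shifted weakly isolated factors in elements of $R(w)$ if and only if $w$ has an unspread occurrence of $p$.
\item Elements of $R(p)$ appear as shifted strongly isolated factors in elements of $R(w)$ if and only if $w$ has a convex occurrence of $p$.
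\end{enumerate}
\end{thm}

\begin{proof}
We show that an occurrence has a reduction if and only if it is unspread, and has one without slides if and only if it is convex.

Suppose that there is a pattern $\mk{21}3\mk{54}$, marked as shown. It survives any swap, because each of its inversions consists of two marked entries. It also survives any slide: since $21354$ has no twins, the pattern uses at most one of the twins involved, and we can use the other instead. At the end of a reduction the marked positions are consecutive, so there is no such pattern. Hence an occurrence with a reduction is unspread. Likewise, a pattern $\mk12\mk3$ survives any swap, so an occurrence with a reduction without slides is convex.

Conversely, take an unspread occurrence and induct on $n-k$. If $n=k$, the empty sequence is a reduction. Otherwise, call an unmarked entry \emph{low} if the marked entries southwest of it are increasing. Rotating the picture by a half-turn exchanges southwest with northeast and preserves moves, reductions, and both properties in Definition~\ref{def:unspread}. Every unmarked entry is low either before or after this rotation, so we may assume that a low entry exists.

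Let $z$ be the leftmost low entry. An unmarked entry southwest of $z$ would also be low, so there is none. Lemma~\ref{lem:corner} therefore takes $w$ to $(w')^{[1]}$. The occurrence in $w'$ is unspread, because deleting an entry creates no pattern. By induction it has a reduction, and the same moves, shifted by $1$, complete a reduction in $w$.

For a convex occurrence, repeat this induction with ``low'' meaning that there is no marked entry to the southwest. Then nothing at all is southwest of $z$, and Lemma~\ref{lem:corner} uses no slides.
\end{proof}

\begin{ex}\label{ex:run}
For the occurrence $\mk{24}3\mk{51}$ of $2341$, rules (1), (3), and (2) give
\[
\mk{24}3\mk{51}\ \longrightarrow\ \mk23\mk{451}\ \longrightarrow\ 2\mk{3451}\ \longrightarrow\ 1\mk{3452}.
\]
Here $\wo a=\wo1$, $\wo c=\wo2$, and $x=1$. The shift $\wo{234}$ of $\wo{123}\in R(2341)$ is thus weakly isolated in $\wo{12342}\in R(24351)$.
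\end{ex}

\section{Comparison with the original statement}\label{sec:compare}

\subsection{The two original conditions}\

A \emph{spread} $\overline q$ of $p$ is obtained by inserting into $p$ a barred letter that becomes the middle entry of a $21354$-pattern. In \cite{rwm}, the notation $p^+\allin w$ means that, for each spread $\overline q$, some occurrence of $p$ in $w$ is not part of a $q$-pattern. For vexillary $p$, it means just that $w$ contains $p$.

\begin{remark}\label{rem:bar}
An occurrence is unspread if and only if it is not part of a $q$-pattern for any spread $\overline q$. One direction is immediate. For the other, suppose that the occurrence and one more entry $z$ form $q$, and let $y$ be the barred entry. Deleting either $y$ or $z$ from $q$ leaves $p$. Two deletions from a permutation give the same result only if the deleted entries lie in a common \emph{run}, meaning a monotone block that is consecutive in both position and value \cite{homberger}, \cite[Lemma 3.2]{ms}. The only run of $21354$ that contains $3$ is $3$ alone. So the common run of $y$ and $z$ meets a $21354$-pattern centered at $y$ only in $y$, and $z$ can replace $y$ in that pattern. Thus the occurrence is not unspread.
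\end{remark}

Having an unspread occurrence is therefore the condition $p^+\allin w$, with the same occurrence serving for every spread. The proof in \cite{rwm} also tests just one occurrence against all spreads.

Now let $\wo a,\wo b,\wo c,u,v,x$ be as in Definition~\ref{def:strong}, and let $r$ and $t$ be the least and greatest letters of $\wo b$. In \cite[Definitions 3.1 and 3.4]{rwm}, the factor $\wo b$ is \emph{isolated} if
\begin{itemize}
\item the inequalities \eqref{eq:iso} hold for $r\le i\le t$,
\item $u$ has increasing subsequences of lengths $r-x$ and $x+k-t$ that, respectively, end in position $r$ and begin in position $t+1$, and
\item $v$ has increasing subsequences of those lengths that, respectively, end with the value $r$ and begin with the value $t+1$.
\end{itemize}
A nonempty strongly isolated factor is isolated. If $p(1)\ne1$ and $p(k)\ne k$, then $r=x+1$ and $t=x+k-1$, and the two notions coincide.

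\subsection{Necessity of the changes}\

The printed theorem says that a shifted isolated factor exists if and only if $p^+\allin w$. Our first example shows that the ``if'' direction fails, even with a single unspread occurrence. So ``weakly'' cannot be dropped from Theorem~\ref{thm:main}(a).

\begin{ex}\label{ex:if}
Let $p=2341$ and $w=24351$. Since $p$ is vexillary and occurs in $w$, we have $p^+\allin w$. Now $R(p)=\{\wo{123}\}$ and $R(w)=\{\wo{12324},\wo{12342},\wo{13234},\wo{31234}\}$, so the candidate factors are
\[
\wo{(123)24},\quad\wo{(123)42},\quad\wo{1(234)2},\quad
\wo{13(234)},\quad\wo{3(123)4},\quad\wo{31(234)}.
\]
The first three have $\ell(\sigma_2v)<\ell(v)$ and the last three have $\ell(u\sigma_3)<\ell(u)$. None is isolated. This agrees with Theorem~\ref{thm:main}(b), as neither $\mk{24}3\mk{51}$ nor $\mk24\mk{351}$ is convex.
\end{ex}

This also locates a gap in the original proof. The permutation $23451$ has the isolated factor $\wo{123}$, and it has the occurrence $\mk23\mk{451}$, which omits the second position. By \cite[Corollary 3.7]{rwm}, the product $23451\cdot\sigma_2=24351$ would inherit an isolated factor, and it does not. The same example contradicts \cite[Corollary 4.1]{rwm} and the remark in \cite[Section 3]{rdpp} that vexillary patterns always give isolated factors. It does not affect \cite[Theorem 3.8]{rdpp}, which does not mention isolation.

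Next, the ``only if'' direction can fail when $p$ fixes an end letter. This is why Theorem~\ref{thm:main}(b) uses strong isolation for such patterns.

\begin{ex}\label{ex:onlyif}
Let $p=132$, so that $R(p)=\{\wo2\}$. In $\wo{2312}\in R(3412)$, take $\wo b=\wo3$, with $x=1$ and $r=t=3$. Then $u=1324$ and $v=2314$, and \eqref{eq:iso} holds for $i=3$. The increasing subsequence $12$ of $u$ ends in position $3$, and the increasing subsequence $23$ of $v$ ends with the value $3$. The other two required subsequences have length $1$. Hence $\wo b$ is isolated, although $3412$ avoids $132$.
\end{ex}

Finally, if different spreads may use different occurrences, there need not be a factor of any kind.

\begin{ex}\label{ex:quantifier}
Let $p=214365=\sigma_1\sigma_3\sigma_5$ and
\[
w=2\;1\;3\;5\;4\;7\;6\;8\;10\;9=\sigma_1\sigma_4\sigma_6\sigma_9.
\]
Adding one entry to the occurrence $2\;1\;5\;4\;7\;6$ gives the pattern $2135476$ or $2143657$. Adding one to the occurrence $5\;4\;7\;6\;10\;9$ gives $1325476$ or $2143576$. These four patterns are distinct. So for every $q\in\Sym_7$, one of the two occurrences is not part of a $q$-pattern, and $p^+\allin w$. However, $\{1,4,6,9\}$ contains no shift of $\{1,3,5\}$.
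\end{ex}

\section{Applications}\label{sec:apps}

The principal consequence of Theorem~\ref{thm:main} can be stated without any notion of isolation.

\begin{cor}\label{cor:factor}
If $w$ has an unspread occurrence of $p$, then there are words $\wo a$ and $\wo c$ and an integer $x\ge0$ such that $\wo{abc}\in R(w)$ whenever $\wo b$ is the shift by $x$ of an element of $R(p)$. In particular, this holds whenever $w$ contains a vexillary pattern $p$.
\end{cor}

\begin{proof}
The first claim is Theorem~\ref{thm:main}(a) together with \eqref{eq:abc}. The outer four entries of $21354$ form a $2143$-pattern, so every occurrence of a vexillary pattern is unspread.
\end{proof}

The vexillary case is the direction of \cite[Theorem 3.8]{rdpp} for which \textsf{VEX} was designed. We also obtain a corrected form of \cite[Corollary 4.1]{rwm}.

\begin{cor}
A permutation $p$ is vexillary if and only if, for every $w$ containing $p$, elements of $R(p)$ appear as shifted weakly isolated factors in elements of $R(w)$.
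\end{cor}

\begin{proof}
If $p$ is vexillary, then all of its occurrences are unspread. If it is not, then it has a spread $\overline q$. The permutation $w=q$ contains $p$, and by Remark~\ref{rem:bar} it has no unspread occurrence of $p$. In both cases, apply Theorem~\ref{thm:main}(a).
\end{proof}

\section{Final remarks}

A convex occurrence is a convex subset of the poset that orders the entries of $w$ from southwest to northeast. Theorem~\ref{thm:main}(b) is thus close in spirit to the description by Bj\"orner and Wachs \cite{bw} of weak order intervals as sets of linear extensions, although our proof does not use it.

For some patterns the two parts of Theorem~\ref{thm:main} coincide. For example, every occurrence of $k\cdots21$ is convex, so the printed theorem is true for decreasing patterns. Example~\ref{ex:if} shows that the two parts differ for $2341$. It would be interesting to classify the patterns $p$ for which every permutation with an unspread occurrence of $p$ also has a convex one.

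\end{document}
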